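# Bäcklund Transformations to Sigma Forms for Rank Two Painlevé Hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct Bäcklund transformations between rank two isomonodromic systems of arbitrary order and scalar ordinary differential equations for their Hamiltonians. For hierarchies of KdV type, which include the first and second Painlevé hierarchies, the result holds for all parameters. The scalar equation then has degree exactly $2^k-2k+2$, where $k\ge1$ is the total order of the finite poles of the linear problem. For hierarchies of AKNS type and for Garnier systems the result holds for generic parameters.

*Key words:* Painlevé hierarchies; Bäcklund transformations; sigma form; Garnier systems

*Mathematics Subject Classification:* 34M55; 34M56; 33E17

## 1 Introduction

The Hamiltonian of each Painlevé equation satisfies a second-order second-degree equation, its sigma form, from which the Painlevé function is recovered rationally [1, 2]. The sigma forms belong to the class SD-I of Cosgrove and Scoufis [3].

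Higher-order analogues of the Painlevé equations come in hierarchies. The second and first Painlevé hierarchies go back to Airault [4] and Kudryashov [5]. They are the simplest non-autonomous reductions of the KdV hierarchy; more general reductions appear in [6, 7]. Further hierarchies were found by Gordoa, Joshi and Pickering [8] and identified with degenerate Garnier systems by Koike [9]. All of these describe isomonodromic deformations of $2\times2$ linear systems.

Sakka [10] extended the Bäcklund transformation to the sigma form to the first and second Painlevé hierarchies, obtaining the SD-I.e and SD-I.d hierarchies. Bobrova and Mazzocco [11] derived the sigma form of the second hierarchy from its Hamiltonian structure. In these cases the linear problem has at most one finite pole. For $2\times2$ Schlesinger systems with more poles, Korotkin and Samtleben [12] found partial differential equations for the tau function. They asked which set of such equations is equivalent to the original system, and what happens for poles of higher order.

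Here we allow any number of poles, of any order, and show that a single ordinary differential equation suffices. We treat the three standard forms of a rank two linear problem on the sphere: with a ramified irregular point at infinity (KdV type), with an unramified one (AKNS type), and Fuchsian (Garnier systems).

In each case the nonlinear system has order $2n$ in a variable $x$. Let $K$ be the field of rational functions of $x$ and the phase variables, with derivation $D={}'=d/dx$. Let $y\in K$ be the Hamiltonian, normalized as below, and put $K_y=\mathbb C(x,y,y',\dots)$.

Suppose that $K_y=K$. Then $y,\dots,y^{(2n-1)}$ are algebraically independent over $\mathbb C(x)$, and $y$ satisfies an irreducible equation
$$\Sigma\big(x,y,\dots,y^{(2n)}\big)=0.\tag{1.1}$$
Moreover, all phase variables are rational in $x,y,\dots,y^{(2n)}$. In this situation we say that $y$ *defines a Bäcklund transformation* between the system and its sigma form (1.1). The *degree* of (1.1) is its degree in $y^{(2n)}$.

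**Theorem.**

1. *For the hierarchies of KdV type (2.1), (2.3), $y$ defines a Bäcklund transformation for every $n\ge1$ and all values of the parameters. For $1\le k\le n+1$ the sigma form has degree*
$$2^k-2k+2=2,\ 2,\ 4,\ 10,\ 24,\ \dots$$
2. *For the hierarchies of AKNS type (3.1), (3.2) with $n\ge2$ and any prescribed pole orders, $y$ defines a Bäcklund transformation for generic parameters.*
3. *For the Garnier systems (4.1) with $n\ge1$, $y$ defines a Bäcklund transformation for generic exponents.*

Generic means outside a proper algebraic subset. The SD-I.e and SD-I.d hierarchies of [10] are the cases $k=0$ and $k=1$ of part 1. The case $n=1$ of part 2 is classical [1], and Example 4 shows that genericity cannot be dropped from part 2. In parts 2 and 3 we do not determine the degree. The three parts are proved in Sections 2, 3 and 4.

## 2 Bäcklund transformations for hierarchies of KdV type

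Let $a(z)=\sum a_jz^j\neq0$ be a polynomial of degree $k\le n+1$ with constant coefficients, and let $U=\sum_{j=0}^nU_j(x)z^{n-j}$. If $k\le n$ we take $U_0=1$. If $k=n+1$ we take $a$ monic and $U_0=x$. The equations
$$\psi''=\big(\tfrac14z+2u\big)\psi,\qquad 4a\psi_z=2U\psi'-U'\psi$$
are compatible when
$$LU=-a,\qquad L=D^3-(z+8u)D-4u'.\tag{2.1}$$
In terms of coefficients, with $U_{n+1}=0$, this reads
$$U_{j+1}'=U_j'''-8uU_j'-4u'U_j+a_{n-j},\qquad 0\le j\le n.\tag{2.2}$$

Put
$$V=U',\qquad T=U'',\qquad W=(z+8u)U-2T,\qquad Q=V^2+UW.$$
Then (2.2) is a first-order system for the $3n+1$ unknowns $u,U_j,V_j,T_j$, $1\le j\le n$, and it implies $Q'=2aU$. We fix the resulting $n+1$ first integrals by requiring
$$Q=F+2aS,\qquad S=S_0z^n+S_1z^{n-1}+\dots+S_n.\tag{2.3}$$
Here $F=\sum F_jz^j\in\mathbb C[z]$ is fixed and $S_1,\dots,S_n$ are unrestricted. For $k\le n$, $F$ is monic of degree $2n+1$ and $S_0=x$. For $k=n+1$, $\deg F\le2n$ and $S_0=x^2/2$.

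For fixed $x\ne0$, every component of the variety (2.3) has dimension at least $2n$. Given $U$ and $V$, equation (2.3) is a square linear system for the unknown coefficients of $W$ and $S$. Its kernel has dimension $\delta=\deg\gcd(U,a)$, so it has a unique solution when $\delta=0$. When $\delta>0$, we must have $V(e)^2=F(e)$ at a root $e$ of $a$, so these points form a set of dimension at most $(n-\delta)+(n-1)+\delta<2n$. Hence the phase space is irreducible and generically reduced, and $K=\mathbb C(x,U_1,\dots,U_n,V_1,\dots,V_n)$.

Define $y$ by
$$4U_0y=S_1-\tfrac12a_nx^2-\begin{cases}\tfrac12F_{2n}x,&k\le n,\\[2pt] \tfrac12(1-F_{2n}),&k=n+1.\end{cases}\tag{2.4}$$
The coefficient of $z^{2n}$ in (2.3) gives $U_1=-4u+a_nx+\frac12F_{2n}$ in the first case, and $4y=U_1+4xu-a_nx$ in the second. Using $S'=U$ in the first case and (2.2) in the second, we get
$$u=-y'.\tag{2.5}$$

We shall use twice an elementary property of Mumford's triples of polynomials [13].

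**(M)** *Let $P$ and $R$ be monic of degrees $m$ and $m+1$, and let $\deg N<m$. Then $N$ and $N^2+PR$ determine $(P,N,R)$ up to finitely many choices.*

This holds because a nonzero polynomial has finitely many monic factors.

### 2.1 The degree of the sigma form

We count the points of the phase space at which $x,y,\dots,y^{(2n-1)}$ take given generic values. By (2.5), these values include $u,\dots,u^{(2n-2)}$.

Induction in (2.2) gives
$$V_j=-4U_0u^{(2j-1)}+\cdots,\qquad T_j=-4U_0u^{(2j)}+\cdots.\tag{2.6}$$
The omitted terms are affine in $U_1,\dots,U_{j-1}$, with coefficients polynomial in $x$ and lower derivatives of $u$. So, once $u,\dots,u^{(2n-2)}$ are given, the remaining coordinates of the $(3n+1)$-dimensional space are $U_1,\dots,U_n,V_n,T_n$. The polynomials $U,V,T$ are affine functions of them.

For $1\le j\le n$, the coefficient of $z^{2n+1-j}$ in $Q$ is $2U_0U_j$ plus a polynomial in $x$, $u$ and the $U_i,V_i,T_i$ with $i<j$. The same coefficient of $F+2aS$ depends only on $x$ if $j\le n+1-k$. For $j=n+2-k$ it also contains $2a_kS_1$.

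**The cases $k=0,1$.** These coefficients determine all the $U_j$, and the coefficient of $z^n$ determines $T_n$. One equation for $V_n$ remains. For $k=1$ it is $Q(e)=F(e)$ at the root $e$ of $a$, which is quadratic. For $k=0$ it is the coefficient of $z^{n-1}$, which contains $V_n$ through $2V_1V_n$ if $n\ge2$ and through $V_1^2$ if $n=1$. So there are two points, except when $k=0$, $n\ge2$, where there is one.

**Reduction to $k$ quadrics.** Let $k\ge2$. The given values determine $U_1,\dots,U_{n+2-k}$. Write
$$U=U^*+c(z),\qquad c(z)=c_0+c_1z+\dots+c_{k-3}z^{k-3},\qquad s=V_n,\quad t=T_n,$$
where $U^*$ is known and $c=0$ if $k=2$. What remains of (2.3) is $Q\equiv F \pmod a$. This is a system of $k$ equations of degree at most two in the $k$ unknowns $c_i,s,t$. We homogenize with a variable $h$:
$$U=hU^*+c,\qquad V=hV^*+V^c+s,\qquad T=hT^*+T^c+t,$$
$$V^2-2UT+(z+8u)U^2-h^2F\equiv0\pmod a.\tag{2.7}$$
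The polynomials $V^c,T^c$ have no constant term, and are computed from (2.2) with $a=0$ and $U_0=0$. Their coefficients at $z^i$ are linear in the $c_l$ with $l>i$.

**Points at infinity.** We claim that the only solution of (2.7) in $\mathbb P^k$ with $h=0$ is the point $O$ given by $c=0$, $s=0$, $t=1$.

If $c=0$, then (2.7) gives $s=0$. Otherwise scale $c$ to be monic of degree $m\le k-3$. Then $(U,V,W)$ is a triple as in (M), and $V^2+UW$ is a monic multiple of $a$ of degree $2m+1$. This is impossible for $m=0$. For $m\ge1$, such triples form a set of dimension at most
$$m+(2m+1-k)\le2m-2.$$
On the other hand, $8u$ is the difference of the second coefficients of $W$ and $U$. By (2.6) for the homogeneous recursion, all $2m-1$ numbers $u,\dots,u^{(2m-2)}$ are fixed polynomials in the coefficients of the triple. They therefore cannot be generic, which proves the claim.

**The multiplicity of $O$.** Put $t=1$. Let $\rho$ be the coefficient of $z^{k-1}$ in the remainder of $U^*$ modulo $a$. If $k=n+1$, then $\rho=x$. If $k\le n$, then $\rho=-4u^{(2n-2k)}$ plus terms without this derivative. Thus $\rho\neq0$.

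The linear part of (2.7) at $O$ is $-2(c+hU^*)$ modulo $a$. Hence the equations at $z^0,\dots,z^{k-3}$ and $z^{k-1}$ define a smooth curve through $O$, with local parameter $s$. The multiplicity of $O$ is the order in $s$, along this curve, of the equation at $z^{k-2}$.

Substitute
$$c_i=s^{2i+2}g_i,\qquad h=s^{2k}\eta,\qquad Z=s^2z,\qquad g(Z)=\sum g_iZ^i.$$
Then $c=s^2g(Z)$, while $V^c$ and $T^c$ are $O(s^4)$ as polynomials in $Z$. The terms of (2.7) free of $h$ are therefore
$$s^2\big(1-2g+Zg^2+O(s)\big).$$
Their coefficient at $z^i$ is $O(s^{2i+2})$, so reduction modulo $a$ changes the coefficients only by $O(s^{2k+2})$. Divide the equation at $z^i$ by $s^{2i+2}$ and set $s=0$. The equations of the curve become
$$2g_i=[Z^i](1+Zg^2)\quad(0\le i\le k-3),\qquad 2\rho\eta=[Z^{k-1}](1+Zg^2),$$
where $[Z^i]$ denotes the coefficient of $Z^i$. This system is triangular and nonsingular, and its solution has all $g_i>0$. By the implicit function theorem it extends to a parametrization of the curve. Along the curve, the left side of the remaining equation is
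$$s^{2k-2}\big([Z^{k-2}](1+Zg^2)+O(s)\big),$$
and its leading coefficient is positive. So $O$ is an isolated solution of multiplicity $2k-2$.

A positive-dimensional component of (2.7) would meet $h=0$ and so contain $O$. Hence there is none, and Bézout's theorem gives $2^k-(2k-2)$ finite solutions. They are distinct, because the phase space is generically reduced and the fibre is generic.

We have shown that $x,y,\dots,y^{(2n-1)}$ are algebraically independent for all $k$, and that
$$\big[K:\mathbb C(x,y,\dots,y^{(2n-1)})\big]=2^k-2k+2,\qquad k\ge1.\tag{2.8}$$

### 2.2 The inverse transformation

Next we prove that $K_y=K$. Otherwise there is a nontrivial $K_y$-embedding of $K$ into its algebraic closure. It commutes with $D$, since derivations extend uniquely to algebraic extensions. It thus gives a second solution $\widetilde U\neq U$ of (2.1) with the same $u$, and $L(U-\widetilde U)=0$.

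Let $P$ be a nonzero polynomial solution of $LP=0$ of least degree $m$, so that $m\le n-1$. The leading coefficient of any polynomial solution is constant. We may therefore take $P$ monic, and by division every polynomial solution is a multiple of $P$.

Put $Y=UP'-U'P$. Direct differentiation gives
$$LY=U(LP)'+2U'LP-P(LU)'-2P'LU=2aP'.$$
Differentiating $LP=0$ in $z$ gives $LP_z=P'$. Hence $2aP_z-Y$ is annihilated by $L$, so
$$2aP_z-Y=\pi(z)P\tag{2.9}$$
for a polynomial $\pi$.

Let $\langle P,N\rangle=P'N'-PN''-P''N+(z+8u)PN$. The polynomial $f=\langle P,P\rangle$ is monic of degree $2m+1$, and
$$2\langle P,P_z\rangle=f_z-P^2,\qquad \langle P,Y\rangle=P^2LU-PU\,LP=-aP^2.$$
Pairing (2.9) with $P$ gives
$$af_z=\pi f.$$
Every root of $f$ is a pole of $f_z/f$, and hence a root of $a$. In particular $f\in\mathbb C[z]$.

By (M), the coefficients of $P$, $P'$ and $(z+8u)P-2P''$ generate a field of transcendence degree at most $m$ over $\mathbb C$. This field contains $u$, and it is closed under $D$ because $LP=0$. But $u,\dots,u^{(2n-2)}$ are algebraically independent and $2n-1>m$, a contradiction.

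Thus $K_y=K$, and (2.8) is the degree of (1.1). This proves part 1.

**Example 1 ($k=0,1$).** For constant $a$, (2.2) is the Lenard recursion for the first Painlevé hierarchy. For $a=a_1z$ and $F(0)=\theta^2$, the function $v=(U_n'-\theta)/(2U_n)$ satisfies $v'+v^2=2u$, and $U_n'-2vU_n=\theta$ is the second Painlevé hierarchy. Up to normalization, (1.1) gives the SD-I.e and SD-I.d hierarchies of [10].

**Example 2 ($k=2$).** All the $U_j$ are now determined recursively by $y$. Let $a$ have distinct roots $e_1,e_2$, and put $P_i=U(e_i)$ and $\theta_i^2=F(e_i)$. Eliminating $T_n$ from the equations $Q(e_i)=\theta_i^2$ gives, for every $n$,
$$P_2(P_1'^2-\theta_1^2)-P_1(P_2'^2-\theta_2^2)+P_1P_2\big[(e_1-8y')P_1-(e_2-8y')P_2-2(P_1-P_2)''\big]=0.$$
This equation has order $2n$ and degree two, so it is the sigma form up to a factor of lower order. For $n=2$, $a=z^2-e_1^2$ and $F_4=F_3=0$, we have
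$$P_i=e_i^2+e_i(x+4y')+4y'''+24y'^2+4xy'+4y.$$

**Example 3 ($k=3$, $n=2$).** Let $a=z^3$. Then $U=xz^2+U_1z+c$, with $U_1=4(xy)'$ and $s=U_1'''-8uU_1'-4u'U_1$. The three equations are
$$\begin{aligned}
U_1'^2+2s-2(xt+U_1U_1'')+2U_1c+8u(U_1^2+2xc)&=F_2,\\
2U_1's-2(U_1t+cU_1'')+c^2+16uU_1c&=F_1,\\
s^2-2ct+8uc^2&=F_0.
\end{aligned}$$
The first gives $t$, and the other two then become quadratic in $c$. Their resultant has degree four in $s$, and hence in $y''''$; it is the sigma form. Their common root $c$ gives the inverse transformation.

## 3 Bäcklund transformations for hierarchies of AKNS type

Let $a\neq0$ again have degree $k\le n+1$. Let $p(z)$ be monic of degree $n+1$, put $\varphi=p+xa$, and let $\ell$ be the coefficient of $z^{n+1}$ in $\varphi$. Consider
$$\Psi'=\begin{pmatrix}z&q\\ r&-z\end{pmatrix}\Psi,\qquad a\Psi_z=\begin{pmatrix}\alpha&\beta\\ \gamma&-\alpha\end{pmatrix}\Psi,$$
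where $\alpha=\ell z^{n+1}+\cdots$, $\beta=\ell qz^n+\cdots$ and $\gamma=\ell rz^n+\cdots$ are polynomials. In this section a subscript $j$ on $\alpha$ or $B$ denotes the coefficient of the $j$th power. The compatibility conditions are
$$\alpha'=q\gamma-r\beta+a,\qquad \beta'=2z\beta-2q\alpha,\qquad \gamma'=-2z\gamma+2r\alpha.\tag{3.1}$$
We fix the formal data at the poles by the invariant condition
$$\alpha^2+\beta\gamma=\varphi^2+aG,\qquad G=2\theta\ell z^n+\cdots,\tag{3.2}$$
where $G$ is a polynomial. The parameters are $\theta$, the coefficients of $p$, the leading coefficient of $a$, and the distinct roots of $a$, whose multiplicities are prescribed.

We remove the diagonal gauge freedom by putting $B=\beta/q$, $C=\gamma/r$, $w=qr$ and $v=q'/q$. Then
$$\alpha'=w(C-B)+a,\quad B'=(2z-v)B-2\alpha,\quad C'=-\Big(2z-v+\frac{w'}{w}\Big)C+2\alpha.\tag{3.3}$$
Condition (3.2) determines $\alpha_n$ in terms of $x$ and the parameters. When $B$ is prime to $a$, it also determines $wC$ uniquely from $\alpha$ and $B$. So $\alpha_j,B_j$, $0\le j<n$, are rational coordinates on the phase space.

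Define $y$ by the expansion at $z=\infty$
$$\sqrt{\alpha^2+\beta\gamma}=\varphi+a\big(\theta z^{-1}+yz^{-2}+\cdots\big).$$
Since $(\alpha^2+\beta\gamma)'=2a\alpha$, we have $w=-2y'$.

We regard the parameters as indeterminates over $\mathbb Q$ and include them in $K$ and $K_y$. It suffices to prove $K_y=K$ in this setting, since the resulting rational formulas specialize outside a proper algebraic subset. The idea is to degenerate to a linear limit, in which $q$ and $r$ can be read off from their product.

### 3.1 A linear limit

At $x=0$ take $a=\varepsilon a^0$, $\beta=\beta^0$ and $\gamma=\varepsilon\gamma^0$. Choose the roots $\lambda_0,\dots,\lambda_n$ of $p$, the parameters of $a^0$, and the coefficients of $\beta^0,\gamma^0$ to be algebraically independent complex numbers. As $p$ is prime to $a^0$,
$$2p\,\delta\alpha=a^0\,\delta G,\quad \deg\delta G\le n\quad\Longrightarrow\quad\delta\alpha=\delta G=0.\tag{3.4}$$
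So the implicit function theorem solves (3.2) at $x=0$ for $\alpha=p+O(\varepsilon)$ and $\varepsilon G$, and this defines $\theta$.

Solve (3.1) with these initial data. They form a generic point over $\mathbb Q$ of the fibre $x=0$. Evaluation on the solution therefore embeds $K$, as a differential field, in the field $E$ of Puiseux series in $\varepsilon$ whose coefficients are convergent Puiseux series in $x$. The field $E$ is algebraically closed. We call an element *integral* if it has no negative powers of $\varepsilon$; its *reduction* is then its value at $\varepsilon=0$.

Eliminating the coefficients of $\beta$ and $\gamma$ from (3.1) gives
$$\sum_j(D/2)^j(\alpha_jq)=0,\qquad \sum_j(-D/2)^j(\alpha_jr)=0.\tag{3.5}$$
Hence $w=\varepsilon w_0+O(\varepsilon^2)$, where
$$w_0=q_0r_0,\qquad q_0=\sum_{i=0}^n b_ie^{2\lambda_ix},\qquad r_0=\sum_{j=0}^n c_je^{-2\lambda_jx}.$$
Here $b_i=\beta^0(\lambda_i)/p_z(\lambda_i)$ and $c_j=\gamma^0(\lambda_j)/p_z(\lambda_j)$. The entire function $w_0$ has order one and, by Hadamard's theorem, infinitely many zeros.

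The products $b_ic_j$, $i\neq j$, are linear combinations of the numbers $w_0^{(l)}(0)$ over $\mathbb Q(\lambda_0,\dots,\lambda_n)$. Since $n\ge2$, they determine all products $b_ic_j$ rationally. So some $2n+1$ of the numbers $w_0^{(l)}(0)$ are algebraically independent over the parameters of $p$ and $a^0$.

The corresponding $w^{(l)}$ are then independent over $x$ and the parameters other than $\theta$. Indeed, in any relation we could cancel a power of $x$, put $x=0$, and take the lowest order in $\varepsilon$. Consequently $K$ is algebraic over $K_y$.

If $K\ne K_y$, there is a second differential embedding $K\to E$ that agrees with the first on $K_y$. It gives a different solution of (3.2), (3.3) with the same $w$ and the same parameters. From now on $\alpha,B,C,v$ denote this second solution.

### 3.2 The limit of the second solution

Write $v=2\kappa+\varepsilon^{-\mu}\nu$. Here $\kappa$ is a finite sum of negative powers of $\varepsilon$ with constant coefficients, $\mu\ge0$, and $\nu$ is integral, with nonconstant reduction $\bar\nu$ if $\mu>0$. Put $z=\kappa+\varepsilon^{-\mu}\zeta$.

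Multiply $\alpha,\varepsilon^{-\mu}B,\varepsilon^{-\mu}C,a$ by a common power of $\varepsilon$, chosen so that $\alpha$ becomes integral with nonzero reduction $\bar\alpha(\zeta)$. By the last two equations of (3.3), the next two polynomials also become integral, with nonzero reductions $\bar B,\bar C$. By the first equation, $a$ becomes integral with a reduction $\bar a$, possibly zero, and
$$\bar\alpha=x\,\bar a(\zeta)+\bar b(\zeta),\qquad \bar a,\bar b\in\mathbb C[\zeta].$$

**First we show that $\mu=0$.** If $\mu>0$, then
$$(2\zeta-\bar\nu)\bar B=2\bar\alpha=(2\zeta-\bar\nu)\bar C.$$
So $\zeta_*=\bar\nu/2$ is a nonconstant root of $\bar\alpha$. It is algebraic over $\mathbb C(x)$. It is also simple, because $\bar\alpha/\gcd(\bar a,\bar b)$ is irreducible over $\mathbb C(x)$. Thus $\bar B(\zeta_*)\ne0$. From (3.3),
$$(BC)'+\frac{w'}{w}BC=2\alpha(B-C).$$
By Gauss's lemma, $\bar\alpha$ divides $2\bar B\bar B'+(w_0'/w_0)\bar B^2$. Evaluating at $\zeta_*$ shows that $w_0'/w_0$ is algebraic. This is impossible, since it has infinitely many poles.

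Now put $\bar q=\exp\int\bar\nu\,dx$ and $\bar r=w_0/\bar q$. The reductions of (3.3) show that $\bar q,\bar r$ satisfy (3.5) with $\bar\alpha$ in place of $\alpha$.

**Next we show that $\bar a=0$.** If $\kappa=0$, this follows from $a=O(\varepsilon)$ and $\ell=1+O(\varepsilon)$. If $\kappa\ne0$, the constant term of $a(\kappa+\zeta)$ dominates its other coefficients, so $\bar a$ is a constant. Suppose it is nonzero. Then
$$\bar b(D/2)\bar q+\bar ax\bar q=0,\qquad \bar b(-D/2)\bar r+\bar ax\bar r=0.$$
Hence $m=\deg\bar b\ge1$ and both functions are entire. If $m=1$, neither has zeros, contrary to $\bar q\bar r=w_0$. If $m\ge2$, then $\bar q$ is transcendental, and the Wiman–Valiron method [14] shows that its order is $1+1/m$. This is not an integer, so the zeros of $\bar q$ have exponent of convergence $1+1/m$. They cannot all be zeros of $w_0$, a contradiction.

**Finally we identify the limit.** The equations for $\bar q$ and $\bar r$ now have constant coefficients. Their product $w_0$ contains $n(n+1)$ distinct nonzero exponents. Therefore $\bar\alpha$ has $n+1$ distinct roots $\zeta_i$, and
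$$\{\zeta_i-\zeta_j\}=\{\lambda_i-\lambda_j\}.$$
Each $\zeta_i-\zeta_0$, $i\ne0$, has the form $\lambda_f-\lambda_g$. Any two of them share the first index or the second, because their difference has the same form and the $\lambda_i$ are linearly independent over $\mathbb Q$. It follows that they all share the first index or all share the second. Thus $\{\zeta_i\}$ is a translate of $\{\lambda_i\}$ or of $\{-\lambda_i\}$.

Since $\deg\bar\alpha=n+1$, the polynomial $\alpha(\kappa+\zeta)$ is itself integral. Its coefficient at $\zeta^n$ is $(n+1)\ell\kappa+\alpha_n$, and $\alpha_n$ is the same as for the first solution. Hence $\kappa=0$, the polynomials $\alpha,B,C$ are integral, and $\sum\zeta_i=\sum\lambda_i$.

So $\bar\alpha$ is either $p$ or the monic polynomial $p^*$ whose roots are the $\lambda_i$ reflected in their mean. By (3.2),
$$\bar\alpha^2-p^2=a^0\bar G,\qquad \deg\bar G\le n.$$
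The polynomial $p^{*2}-p^2$ has degree $2n-1>n$, which excludes $p^*$ when $k=0$. Its coefficients lie in $\mathbb Q(\lambda_0,\dots,\lambda_n)$, over which the roots of $a^0$ are transcendental, and this excludes $p^*$ when $k\ge1$. Therefore $\bar\alpha=p$.

Write $\bar q=\sum\bar b_ie^{2\lambda_ix}$ and $\bar r=\sum\bar c_je^{-2\lambda_jx}$. Then $\bar b_i\bar c_j=b_ic_j$ for $i\ne j$. As $n\ge2$, $\bar q$ is proportional to $q_0$, so $\bar\nu=v_0:=q_0'/q_0$. The equations for $B$ and $C$ in (3.3) have at most one polynomial solution each. Hence the two solutions have the same reduction.

### 3.3 The inverse transformation

Let $\delta\alpha,\delta B,\delta C,\delta v$ be the coefficients of the difference of the two solutions at the lowest power of $\varepsilon$ where they differ. Since $w=O(\varepsilon)$, (3.2) and (3.4) give $\delta\alpha=0$.

Put $\delta q=q_0\int\delta v\,dx$ and $\delta r=-r_0\int\delta v\,dx$. By (3.3), the polynomial $\delta\beta=q_0\delta B+\bar B\delta q$ satisfies $\delta\beta'=2z\,\delta\beta-2p\,\delta q$. Hence $p(D/2)\delta q=0$, and similarly $p(-D/2)\delta r=0$.

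Let $\delta b_i,\delta c_j$ be the coefficients of the exponentials in $\delta q,\delta r$. The identity $r_0\delta q+q_0\delta r=0$ gives
$$\delta b_i/b_i+\delta c_j/c_j=0,\qquad i\ne j.$$
As $n\ge2$, all the ratios $\delta b_i/b_i$ are equal. Thus $\delta v=0$, and then $\delta B=\delta C=0$ by (3.3). This contradiction proves part 2.

**Example 4 ($k=0$, $n\ge3$ odd).** Let $p$ be even and $\theta=0$. The map
$$(\alpha,\beta,\gamma)(z)\mapsto\big(\alpha(-z),-\gamma(-z),-\beta(-z)\big)$$
preserves (3.1), (3.2) and $y$, but changes the sign of the coordinate $\alpha_1$. For these parameters $K_y\neq K$.

## 4 Bäcklund transformations for Garnier systems

Fix distinct points $t_1,\dots,t_{n+1}$, and consider
$$\Psi_z=\Big(\frac{A_0}{z-x}+\sum_{j=1}^{n+1}\frac{A_j}{z-t_j}\Big)\Psi.$$
The residues lie in $\mathfrak{sl}_2$ and are taken up to simultaneous conjugation. Their eigenvalues are $\pm\theta_j$, $j=0,\dots,n+1,\infty$. In Schlesinger form, the $x$-flow of the Garnier system and its Hamiltonian are
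$$A_j'=\frac{[A_0,A_j]}{x-t_j},\qquad A_0'=-\sum_{j\ge1}A_j',\qquad y=\sum_{j\ge1}\frac{\operatorname{tr}A_0A_j}{x-t_j}.\tag{4.1}$$

We use the Riemann–Hilbert correspondence in the following form [15]. Suppose that no $2\theta_j$ and no sum $\sum\pm\theta_j$ is an integer. Then monodromy identifies the Fuchsian systems with given poles and exponents, biholomorphically, with the complement of a nowhere dense analytic subset in the variety of representations with local traces $2\cos2\pi\theta_j$. Moreover, $y$ continues meromorphically along all paths avoiding the $t_j$.

Let $M_0,\dots,M_{n+1}$ be the monodromy matrices. We let the exponents vary as well, and "almost all" refers to Lebesgue measure on these data. We will show that $y$ determines the monodromy.

**The limit along an arc.** Fix a simple arc from $x$ to $t_j$ that avoids the other poles and ends in a straight segment. Let $M$ be the monodromy around it. For almost all data, $\operatorname{tr}M=2\cos2\pi\sigma$ with $|\operatorname{Re}\sigma|<\frac12$, and along the arc
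$$\lim_{x\to t_j}(x-t_j)\,y=\sigma^2-\theta_0^2-\theta_j^2.\tag{4.2}$$
This is the leading term of Jimbo's asymptotic formula [16]; see [17] for more poles. We recall the standard argument.

Put $s=x-t_j$ and $\Lambda=\operatorname{diag}(\sigma,-\sigma)$. Cut the sphere along a circle enclosing only $x$ and $t_j$. For almost all data, the representations of the two pieces are realized by Fuchsian systems, by the result just quoted. The outer system has a solution $H(z)(z-t_j)^\Lambda$, with $H$ holomorphic and invertible near $t_j$. The inner system, in the variable $\xi=(z-t_j)/s$, has residues $\hat A_0,\hat A_j$ with sum $\Lambda$, and a solution $\Phi=(I+O(\xi^{-1}))\xi^\Lambda$.

On a small fixed circle, $Hs^\Lambda\Phi$ differs from the outer solution by a left factor $I+O(|s|^{1-2|\operatorname{Re}\sigma|})$. For small $s$ this factor splits into matrices holomorphic inside and outside the circle, both tending to $I$. Hence the other residues $A_i$ stay bounded, and inside the circle $\Psi=g(z)s^\Lambda\Phi$ with $g^{\pm1}$ holomorphic and uniformly bounded. Therefore
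$$A_0=g(x)s^\Lambda\hat A_0s^{-\Lambda}g(x)^{-1},\qquad A_j=g(t_j)s^\Lambda\hat A_js^{-\Lambda}g(t_j)^{-1}.$$
Since $g(x)^{-1}g(t_j)=I+O(s)$, we get $sA_0\to0$ and
$$\operatorname{tr}A_0A_j\to\operatorname{tr}\hat A_0\hat A_j=\sigma^2-\theta_0^2-\theta_j^2.$$
This proves (4.2).

**Recovering the monodromy.** Let $j\ge2$. Each of the matrices
$$N=M_1,\quad M_j,\quad M_1M_jM_1^{-1},\quad M_j^{-1}M_1M_j$$
can be brought to the first place in $(M_1,\dots,M_{n+1})$ by braid moves. So $M_0N$ is the monodromy around a simple arc from $x$ to one of the $t_i$. By (4.2), the exponents and the germ of $y$ determine all these traces $\operatorname{tr}M_0N$.

Put $m_i=\operatorname{tr}M_i$, $d=\operatorname{tr}M_0M_1M_j$ and $e=\operatorname{tr}M_1M_j$. The Cayley–Hamilton theorem gives
$$\begin{aligned}
m_1d-e\operatorname{tr}M_0M_1&=\operatorname{tr}M_0M_1M_jM_1^{-1}+\operatorname{tr}M_0M_j-m_0m_j,\\
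m_jd-e\operatorname{tr}M_0M_j&=\operatorname{tr}M_0M_j^{-1}M_1M_j+\operatorname{tr}M_0M_1-m_0m_1.
\end{aligned}$$
The determinant $m_j\operatorname{tr}M_0M_1-m_1\operatorname{tr}M_0M_j$ of this linear system is nonzero for almost all data, so $d$ and $e$ are determined.

For almost all data the pair $M_0,M_1$ is irreducible. It is then fixed up to conjugation by $m_0$, $m_1$ and $\operatorname{tr}M_0M_1$, and $I,M_0,M_1,M_0M_1$ is a basis of the matrix algebra. We know the trace of the product of $M_j$ with each basis element, so $M_j$ is determined.

It follows that the exponents and the germ of $y$ separate the points of a set of full measure. The field generated by $x$, the exponents and all derivatives of $y$ is finitely generated. So for some $l$ the rational map
$$(x,\theta,A)\mapsto\big(x,\theta,y,\dots,y^{(l)}\big)$$
is injective on a set of full measure. By Fubini's theorem its generic fibres are finite. They are single points, since a local interchange of two sheets preserves null sets. The map is thus birational onto its image, and it remains so for generic fixed exponents. This proves part 3.
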